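# A short proof that the multilevel Monte Carlo Euler method diverges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler, Jentzen and Kloeden proved that the multilevel Monte Carlo Euler estimator for $dX_t=-X_t^5\,dt$ with Gaussian initial value diverges almost surely. We give a proof of less than a page, using the chain rule, a union bound and the Borel–Cantelli lemma. It examines one deterministic level and needs no estimate on the others. Two further short arguments give the order of the divergence and prove the same authors' general conjecture, apart from a degenerate non-Lipschitz case.

## 1. Introduction

Fix $T,s>0$. Let $\xi^{l,k}$ ($l\ge0$, $k\ge1$) be independent $N(0,s^2)$ variables, and put $x^{l,k}=|\xi^{l,k}|$. Euler's method with $M$ steps for $dX_t=-X_t^5\,dt$ on $[0,T]$ iterates the odd map $y\mapsto y-Ty^5/M$. If it starts at $\pm x$ with $x\ge0$, the absolute value of its output is $F_M(x)$, where
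$$
F_M=\varphi_M\circ\dots\circ\varphi_M\quad(M\text{ times}),\qquad \varphi_M(x)=x\,|1-Tx^4/M|.
$$
Throughout, $N=2^n$. The multilevel Monte Carlo Euler estimator of $\mathbb E|X_T|^p$ is
$$
S_n(p)=\frac1N\sum_{k=1}^{N}F_1(x^{0,k})^p+\sum_{l=1}^{n}\frac{2^l}{N}\sum_{k=1}^{N/2^l}\Big(F_{2^l}(x^{l,k})^p-F_{2^{l-1}}(x^{l,k})^p\Big).\tag{1}
$$
The multilevel method is due to Heinrich [3] and Giles [2]. The following is the main result of [5].

**Theorem 1** (Hutzenthaler, Jentzen and Kloeden [5, Theorem 4.1]). *For all $T,s,p>0$, almost surely $|S_n(p)|\to\infty$ as $n\to\infty$.*

### Previous work

To my knowledge, the only proof in the literature is the original one, in Section 4.2 and the Appendix of [5]. The difficulty is that (1) contains enormous terms of both signs, which might cancel. The original proof locates the highest level containing an unstable sample. This level is random, and the largest contributions near it are compared with each other and with all remaining terms. The argument uses thirteen auxiliary statements, four families of exceptional events, a stopping time and a four-case analysis.

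The same paper conjectures almost sure divergence for general scalar equations with superlinear coefficients [5, Conjecture 5.1]. I know of no earlier proof for an equation with noise.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It does not try to find the dominant term. If all samples but one are frozen, then $S_n$ is such a steep function of the remaining sample, on a suitable interval, that it is very unlikely to be small. The size of the frozen terms is irrelevant. This is a use of Lévy's principle that adding an independent variable cannot increase concentration [7]. It gives, for all large $n$,
$$
\mathbb P\big(|S_n(p)|\le n\big)\le e^{-n}+\frac1{ps}\Big(\frac45\Big)^n.\tag{2}
$$

Two supplements follow. Neither is needed for Theorem 1.

- Section 3 shows that one null set serves all $p$ simultaneously, as the argument of [5] also does, and that $\ln\ln|S_n(p)|$ has exact order $n^2$.
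- Section 4 proves Conjecture 5.1 of [5] whenever the coefficients are locally Lipschitz or the initial noise is nonzero with positive probability.

No result of [5] is assumed anywhere.

## 2. Proof of Theorem 1

Let $b_M=(2M/T)^{1/4}$. This is the stability threshold of the $M$-step scheme.

**Lemma 2.**

*(a) If $0\le x\le b_M$, then $F_M(x)\le x$.*

*(b) If $x\ge b_M$, then $F_M(x)\ge x$ and $5^M\le xF_M'(x)/F_M(x)\le 9^M$.*

*Proof.* Put $t=Tx^4/M$. If $x\le b_M$, then $0\le t\le2$, so $\varphi_M(x)\le x$. If $x\ge b_M$, then $t\ge2$, so $\varphi_M(x)=x(t-1)\ge x$ and
$$
\frac{x\varphi_M'(x)}{\varphi_M(x)}=\frac{5t-1}{t-1}\in[5,9].
$$
Now iterate. By the chain rule, these ratios multiply under composition. ∎

Except for the bound $9^M$, which is used only in Section 3, this is a differential form of [5, Lemmas 4.2, 4.3 and 4.6].

*Proof of Theorem 1.* Let $n$ be large in terms of $T,s,p$, and let $M$ be the power of two with $n\le M<2n$. Consider the level $l$ with $2^l=2M$. It has $K=N/(2M)$ samples $x_k=x^{l,k}$. Put
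$$
I=[b_M,b_{2M}].
$$
On $I$ the fine scheme is stable and the coarse scheme is expanding. The endpoints and the length of $I$ are of order $n^{1/4}$. In particular, $I\subset[1,n]$.

**Step 1: some sample falls in $I$.** The Gaussian density gives $\mathbb P(x_k\in I)\ge e^{-C\sqrt n}$ with $C=C(T,s)$. Since $K\ge 2^n/(4n)$,
$$
\mathbb P(\text{no }x_k\text{ lies in }I)\le\exp\big(-Ke^{-C\sqrt n}\big)\le e^{-n}.
$$

**Step 2: a sample in $I$ is rarely cancelled.** Fix $k\le K$. By (1),
$$
K\,S_n(p)=A_k+F_{2M}(x_k)^p-F_M(x_k)^p,
$$
where $A_k$ is independent of $x_k$. Suppose that $x_k\in I$ and $|S_n(p)|\le n$. Then $|K S_n(p)|\le N/2$, and Lemma 2(a) gives $0\le F_{2M}(x_k)^p\le n^p\le N/2$. Hence
$$
|F_M(x_k)^p-A_k|\le N.
$$
By Lemma 2(b), for $x\in I$,
$$
\frac{d}{dx}F_M(x)^p\ \ge\ p\,5^M\,\frac{F_M(x)^p}{x}\ \ge\ \frac{p\,5^n}{n}.
$$
So $x_k$ must lie in an interval of length at most $2nN/(p5^n)$ determined by $A_k$. The density of $x_k$ is at most $1/s$, so conditioning on $A_k$ gives
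$$
\mathbb P\big(x_k\in I,\ |S_n(p)|\le n\big)\le\frac{2nN}{ps\,5^n}.
$$

Sum this over the $K\le N/(2n)$ values of $k$ and add the bound of Step 1. Since $N^2=4^n$, we obtain (2). By the Borel–Cantelli lemma, almost surely $|S_n(p)|>n$ for all large $n$. ∎

## 3. All exponents at once, and the order of growth

**Theorem 3.** *There are constants $0<c_1<c_2$, depending only on $T$ and $s$, such that the following holds with probability one. For every $p>0$ and all sufficiently large $n$,*
$$
\exp\big(e^{c_1n^2}\big)\le|S_n(p)|\le\exp\big(e^{c_2n^2}\big).
$$

The lower bound displayed in the proof in [5] has $n$ in place of $n^2$, although the scale $n^2$ appears in Lemma A.1 there. The idea of excluding near-ties between large terms also comes from [5]. Here we exclude them for all pairs by one union bound, so again no random level has to be located.

*Proof.* Write (1) as
$$
S_n(p)=\sum_i w_iV_i^p,\qquad V_i=F_{M_i}(x_i).
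$$
There are fewer than $3N$ terms, and $1/N\le|w_i|\le1$. Two distinct terms either use independent samples or are the fine and coarse terms of one sample. Call term $i$ *steep* if $M_i\ge n$ and $x_i\ge b_{M_i}$.

Since $F_M(b_M)=b_M$, integrating Lemma 2(b) gives
$$
b_M(x/b_M)^{5^M}\le F_M(x)\le b_M(x/b_M)^{9^M}\qquad(x\ge b_M).\tag{3}
$$
Put $V=\max_iV_i$ and $\varepsilon=Ts^4/324$. The next three statements do not involve $p$. We show that each fails with a probability summable in $n$.

**(i) Every $x_i$ is at most $2s\sqrt n$.** The failure probability is at most $6Ne^{-2n}$.

**(ii) $\ln V\ge5^{\varepsilon n^2}$.** Let $M$ be the power of two in $[\varepsilon n^2,2\varepsilon n^2)$. Then $(3b_M)^2\le s^2n$. For large $n$, a sample therefore lies in $[e\,b_M,3b_M]$ with probability at least $e^{-n/2}$. By (3), any such sample $x$ has $\ln F_M(x)\ge5^M$. The level with $2^l=M$ has $N/M$ samples, so the failure probability is at most $\exp(-e^{-n/2}N/M)\le e^{-n}$.

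**(iii) Any two distinct steep terms satisfy $|\ln V_i-\ln V_j|\ge n^2$.** Fix $i\ne j$ with $M_i\ge M_j\ge n$, and condition on all samples except $x_i$. Regard $\ln V_i-\ln V_j$ as a function of $u=\ln x_i$ on $[\ln b_{M_i},\infty)$.

If the two samples are different, Lemma 2(b) shows that its derivative is at least $5^n$. If they are the same, then $M_i=2M_j$ and the derivative is at least $25^{M_j}-9^{M_j}\ge5^n$.

The density of $\ln x_i$ is at most $\sup_{t>0}\sqrt{2/\pi}\,te^{-t^2/2}<1$. So this pair violates (iii) with probability at most $2n^25^{-n}$. The sum over all pairs is at most $9n^2(4/5)^n$.

By the Borel–Cantelli lemma, almost surely (i)–(iii) hold for all large $n$. Fix such an outcome and a large $n$. If $x_i<b_{M_i}$, then $V_i\le x_i\le e^n$. If $x_i\ge b_{M_i}$, then (i) and (3) give
$$
M_i\le8Ts^4n^2,\qquad \ln V_i\le\ln x_i+9^{M_i}\ln(x_i/b_1)\le n\,9^{M_i}.
$$
Thus every term that is not steep has $V_i\le\exp(n9^n)$, and
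$$
5^{\varepsilon n^2}\le\ln V\le n\,9^{8Ts^4n^2}.\tag{4}
$$
Since $5^{\varepsilon n^2}>n9^n+n^2$, the maximum $V$ is attained by a steep term, and by (iii) all other terms have $V_i\le e^{-n^2}V$. For every $p>0$ it follows that
$$
\big(N^{-1}-3Ne^{-pn^2}\big)V^p\le|S_n(p)|\le3N\,V^p.
$$
Hence $\ln|S_n(p)|=p\ln V+O(n)$, and (4) completes the proof. ∎

## 4. General scalar equations

Anti-concentration on a single level also works for equations with noise. Let $\mu,\sigma:\mathbb R\to\mathbb R$ be continuous, let $W$ be a Brownian motion, and let $\xi$ be an independent square-integrable random variable. Consider
$$
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=\xi.\tag{5}
$$
With $h=T/M$ and $\Delta_j=W_{(j+1)h}-W_{jh}$, the $M$-step Euler scheme is
$$
Y_0^M=\xi,\qquad Y^M_{j+1}=Y^M_j+\mu(Y^M_j)h+\sigma(Y^M_j)\Delta_j.
$$
For a Borel function $f$, put
$$
Z_M=f(Y^M_M),\qquad D_0=Z_1,\qquad D_l=Z_{2^l}-Z_{2^{l-1}}\quad(l\ge1).
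$$
Let $D_{l,k}$ be mutually independent, with $D_{l,k}$ distributed as $D_l$. The multilevel estimator is
$$
S_n=\sum_{l=0}^n\frac{2^l}{N}\sum_{k=1}^{N/2^l}D_{l,k}.
$$

**Theorem 4.** *Suppose that $f$ is bounded on bounded sets and that, for some $\alpha,c>1$,*
$$
|\mu(x)|+|\sigma(x)|\ge\frac{|x|^\alpha}{c}\quad(|x|\ge c),\qquad f(x)\ge\frac{|x|^{1/c}}{c}-c\quad(x\in\mathbb R).
$$
*Suppose also that one of the following holds.*

*(A) $\mathbb P(\sigma(\xi)\ne0)>0$.*

*(B) The coefficients are locally Lipschitz, (5) has a solution on $[0,T]$, and for some $\beta>1$ we have $\mathbb P(|\xi|\ge x)\ge\beta^{-x^\beta}$ for all $x\ge1$.*

*Then $\mathbb P(|S_n|\le N)\le N^{-1/2+o(1)}$, and $|S_n|\to\infty$ almost surely.*

Conjecture 5.1 of [5] assumes continuous coefficients, existence of a solution, and either (A) or the tail bound in (B). Its growth and moment conditions imply ours. The only case it contains that we leave open is the one where $\sigma(\xi)=0$ almost surely and the coefficients are not both locally Lipschitz.

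Case (A) includes the stochastic Ginzburg–Landau equation $dX_t=(2X_t-X_t^3)\,dt+2X_t\,dW_t$, $X_0=1$, for which [5] gives numerical evidence.

This section uses two classical results.

- **The Kolmogorov–Rogozin inequality** [8]. Put $Q(U,\lambda)=\sup_x\mathbb P(x\le U\le x+\lambda)$. There is an absolute constant $C_0$ such that, for i.i.d. $U_1,\dots,U_K$ and $\lambda>0$,
$$
Q(U_1+\dots+U_K,\lambda)\le C_0\big(K(1-Q(U_1,\lambda))\big)^{-1/2}.
$$
- **Convergence of Euler's method** [6, Chapter 10]. For globally Lipschitz coefficients and square-integrable $\xi$, we have $\max_{j\le M}|Y^M_j-X_{jh}|\to0$ in probability.

**Lemma 5.** *Under the hypotheses of Theorem 4, there are $a>1$ and $R,\theta>0$ such that, for all large $M$, each of the events*
$$
\{|Y^M_M|\ge\exp(a^{M-1})\}\qquad\text{and}\qquad\{|Y^M_M|\le R\}
$$
*has probability at least $\exp(-M^\theta)$.*

*Proof.* We drop the superscript $M$. In case (A), fix a compact interval $J$ of positive length with $\mathbb P(\xi\in J)>0$ and $\kappa:=\min_J|\sigma|>0$.

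*The first event.* We use the construction of [4] and [5, Section 2]. Put $a=(1+\alpha)/2$ and $r=(2c/h)^{1/(a-1)}$. For large $M$ we have $r\ge\max(c,e)$, and the event
$$
\{|\Delta_j|\ge h,\ \ \mu(Y_j)\sigma(Y_j)\Delta_j\ge0\}
$$
has conditional probability at least $1/3$ given the past. If it occurs and $|Y_j|\ge r$, then
$$
|Y_{j+1}|\ge\frac hc|Y_j|^\alpha-|Y_j|\ge2|Y_j|^a-|Y_j|\ge|Y_j|^a.
$$
So the first event has probability at least $3^{-M}\,\mathbb P(|Y_1|\ge r)$.

In case (B), the same step gives $\mathbb P(|Y_1|\ge r)\ge\frac13\beta^{-r^\beta}$. In case (A), $Y_1$ is Gaussian given $\xi$, with variance at least $\kappa^2h$ when $\xi\in J$. Hence
$$
\mathbb P(|Y_1|\ge r)\ge\mathbb P(\xi\in J)\,\mathbb P\big(G\ge r/(\kappa\sqrt h)\big),
$$
where $G$ is standard normal. Both bounds suffice, because $r$ and $1/h$ grow polynomially in $M$.

*The second event in case (A).* Suppose $Y_j=y\in J$. The interval $J$ contains an interval of length $|J|/2$ with endpoint $y$. The next increment is Gaussian with mean $O(h)$ and standard deviation of exact order $\sqrt h$, uniformly in $y\in J$. So $Y_{j+1}$ lands in that subinterval with conditional probability tending uniformly to $1/2$. For large $M$ this gives $\mathbb P(Y_M\in J)\ge3^{-M}\,\mathbb P(\xi\in J)$.

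*The second event in case (B).* Choose $R$ so that $E=\{\sup_{t\le T}|X_t|<R-1\}$ has positive probability. Replace $\mu,\sigma$ by globally Lipschitz functions that agree with them on $[-R,R]$. Denote the resulting solution and scheme by $\tilde X$ and $\tilde Y$.

By local uniqueness, $\tilde X=X$ almost surely on $E$. If in addition $\max_j|\tilde Y_j-\tilde X_{jh}|\le1$, then $\tilde Y$ stays in $[-R,R]$ and therefore equals $Y$. Convergence of Euler's method now gives $\liminf_M\mathbb P(|Y_M|\le R)\ge\mathbb P(E)>0$. ∎

*Proof of Theorem 4.* For large $n$, choose $M=2^L$ with $(\ln n)^2\le M<2(\ln n)^2$. Then $a^{M-1}/n\to\infty$ and $M^\theta/n\to0$. By the assumptions on $f$, the values of $Z_M$ on the two events of Lemma 5 differ by at least $N^3$. Using primes for an independent copy of $(\xi,W)$, we get
$$
\mathbb P\big(|Z_M-Z_M'|\ge N^3\big)\ge\exp(-2M^\theta).
$$
Now $Z_M-Z_M'=\sum_{l=0}^L(D_l-D_l')$ and $2(L+1)N^2<N^3$. So there is a deterministic level $l\le L$ with
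$$
\mathbb P\big(|D_l-D_l'|>2N^2\big)\ge\delta:=\frac{\exp(-2M^\theta)}{L+1}=N^{-o(1)}.
$$
This implies $Q(D_l,2N^2)^2\le1-\delta$, and hence $1-Q(D_l,2N^2)\ge\delta/2$.

Level $l$ has $K=N/2^l\ge N/M$ samples. Given all other levels, the event $|S_n|\le N$ confines $\sum_{k\le K}D_{l,k}$ to an interval of length $2NK\le2N^2$. The Kolmogorov–Rogozin inequality yields
$$
\mathbb P(|S_n|\le N)\le C_0\sqrt{\frac{2M}{N\delta}}=N^{-1/2+o(1)}.
$$
This is summable over $N=2^n$, and the Borel–Cantelli lemma completes the proof. ∎
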